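\documentclass{amsart}

\usepackage{amssymb,eucal,enumerate,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Vc}{\mathbf{V}^{\mathrm{cof}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gr}{\mathrm{Graph}}
\newcommand{\Fun}{\mathrm{Fun}}
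\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\AlgCatV}{\Alg_{\mathrm{cat}}(\cV)}
\newcommand{\AlgXV}{\Alg_{\simp^{\op}_{X}}(\cV)}
\newcommand{\CatIV}{\Cat_{\infty}^{\cV}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\colim}{colim}

\title[Rectification by attaching cells]{Rectification of enriched $\infty$-categories by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Haugseng's rectification theorem: for a
  combinatorial monoidal model category $\bV$ with cofibrant unit,
  inverting the DK-equivalences of $\bV$-categories yields the \icat{}
  of \icats{} enriched in $\bV[W^{-1}]$. We show that the comparison
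  functor preserves cell attachments, and conclude by an approximation
  argument in the style of Waldhausen. The proof involves no model
  structure on enriched categories, no comparison of monads and no
  fibrewise localization. It does not require $\bV$ to be left proper
  or tractable, or to satisfy the monoid axiom.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GH}, Gepner and Haugseng associate to each monoidal \icat{}
$\cV$ an \icat{} $\CatIV$ of $\cV$-enriched \icats{}. When $\cV$ is
the localization $\bV[W^{-1}]$ of a monoidal model category $\bV$, one
also has the category $\Cat(\bV)$ of small categories strictly
enriched in $\bV$. Its weak equivalences are the
\emph{DK-equivalences}, the functors that are fully faithful and
essentially surjective up to homotopy. The purpose of this paper is to
give a direct proof that the two homotopy theories agree:

\begin{thm}\label{thm:intro}
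  Let $\bV$ be a combinatorial biclosed monoidal model category with
  cofibrant unit. Then the canonical comparison is an equivalence of
  \icats{}
  \[ \Cat(\bV)[\DK^{-1}] \isoto \Cat_{\infty}^{\bV[W^{-1}]}. \]
\end{thm}

This is the main result of Haugseng's paper \cite[Theorems 1.1 and
5.8]{Hau}, where $\bV$ is also assumed to be left proper and tractable
and to satisfy the monoid axiom. We restate it, with the comparison
made explicit, as Theorem~\ref{thm:main}.

Haugseng's proof has three stages. The first treats a fixed set of
objects, following Lurie's rectification of associative algebras
\cite[\S 4.1.8]{HA}: one constructs a model structure, proves that the
forgetful functor preserves sifted homotopy colimits, and applies the
Barr--Beck--Lurie theorem. The second lets the set of objects vary, by
a theorem on fibrewise localization \cite[\S 4]{Hau}, for which
Hinich \cite{HinLoc} has another approach. The third passes from sets
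to spaces of objects, by a further theorem of \cite{GH}. Monadicity
also underlies the rectification theorems of Hinich \cite{HinRect} and
Pavlov--Scholbach \cite{PS}, and hence that of Chu--Haugseng
\cite{CH} for enriched operads; see \cite[\S 1.1]{PRY} for a recent
account.

Our proof uses none of these three stages. It rests on a single
computation, Proposition~\ref{propn:key}: \emph{attaching free cells
to a strict enriched category with cofibrant morphism objects gives a
pushout of enriched \icats{}.} This is easy when the category is free,
and the general case reduces to that one through the bar resolution.
The reduction works because the bar resolution splits on underlying
graphs, while the layers of the Schwede--Shipley filtration \cite{SS}
of a cell attachment depend only on the underlying graph.

Given this, we rectify an enriched \icat{} by alternately correcting
the morphism objects and freely restoring composition, countably many
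times. The same construction works relative to a given strict
category, and a formal argument then shows that the comparison functor
is a localization. That argument is a version of the approximation
theorems of Waldhausen \cite[Theorem 1.6.7]{Wald} and Cisinski
\cite[Proposition 7.6.15]{Cis}. The strategy of proving a
strictification theorem by approximation has been used before, for
instance by Nguyen and Uemura \cite[\S 6.1]{NU} for type theories.

In \S\ref{sec:review} we list the foundational facts that we take from
\cite{HA} and \cite{GH}; none of them compares strict with weak
enrichment. We prove the localization criterion in \S\ref{sec:loc},
the result on cell attachments in \S\ref{sec:cells}, and the theorem
in \S\ref{sec:rect}. No result of \cite{Hau} is used.

\subsection{Notation}
We mostly follow the conventions of \cite{Hau}.
\begin{itemize}
\item Ordinary and strictly enriched categories are written in bold
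  face, and \icats{} in calligraphic letters. We identify a category
  with its nerve, and write $\cS$ for the \icat{} of spaces.
\item $\cC[W^{-1}]$ is the \icat{} obtained by universally inverting
  a class $W$ of morphisms. If $\cC$ is large, it is formed in a
  larger universe.
\item A \emph{monoidal model category} is a model category with a
  biclosed monoidal structure, not necessarily symmetric, that
  satisfies the pushout-product axiom and has cofibrant unit $I$.
\item Throughout, $\bV$ is a combinatorial monoidal model category,
  and $\Vc$ is its full monoidal subcategory of cofibrant objects.
  Thus $\Cat(\Vc)$ is a full subcategory of $\Cat(\bV)$.
\item A \emph{sequence} is a diagram indexed by the ordered set
  $\omega$ of natural numbers.
\end{itemize}

\section{Brief Review of Monoidal Model Categories and Enriched
  $\infty$-Categories}\label{sec:review}

Here we fix the comparison functor and state the background results we
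rely on.

Put $\cV := \Vc[W^{-1}] \simeq \bV[W^{-1}]$, where $W$ is the class of
weak equivalences. This is a monoidal \icat{}, and the localization
functor $\gamma \colon \Vc \to \cV$ is monoidal \cite[\S
4.1.7]{HA}. Moreover, $\cV$ is presentable and its tensor product
preserves small colimits in each variable \cite[Proposition 1.3.4.22
and Lemma 4.1.8.8]{HA}. We need two standard properties of $\gamma$:
\begin{enumerate}
\item[(M1)] The functor $\gamma$ inverts exactly the weak
  equivalences. It preserves small coproducts, pushouts along
  cofibrations, and colimits of sequences of cofibrations.
\item[(M2)] Every morphism $\gamma v \to a$ in $\cV$ factors as
  $\gamma v \to \gamma v' \isoto a$, where the first map is the image
  of a cofibration $v \to v'$.
\end{enumerate}
The colimits in (M1) are preserved because, for cofibrant objects,
they are homotopy colimits \cite[Proposition 1.3.4.24]{HA}. For (M2),
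represent the morphism by a map in $\bV$ from $v$ to a
fibrant-cofibrant object, and factor that map.

For a space $X$, Gepner and Haugseng define an \icat{} $\AlgXV$ of
\emph{categorical algebras} in $\cV$ with space of objects $X$. Such
an algebra $\cC$ has morphism objects $\cC(x,y) \in \cV$, with a
coherently associative and unital composition. Letting $X$ vary gives
an \icat{} $\AlgCatV$. A morphism there is \emph{fully faithful} if it
is an equivalence on all morphism objects. It is \emph{essentially
  surjective} if it is so on homotopy categories, whose morphism sets
are $\pi_{0}\Map(\gamma I, \cC(x,y))$. We use the following facts, for
which see \cite[\S 4.3]{GH}, \cite[\S A.5]{GH}, \cite[\S A.4]{GH} and
\cite[\S 5.3 and Theorem 5.6.6]{GH}, respectively.
\begin{enumerate}
\item[(E1)] The functor $\ob \colon \AlgCatV \to \cS$ is a Cartesian
  fibration with fibres $\AlgXV$. The pullback of $\cC$ along
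  $p \colon X \to \ob\cC$ satisfies $p^{*}\cC(x,y) \simeq \cC(px,py)$.
  Hence, if $\ob \cB = X$, the fibre $\Map(\cB,\cC)_{p}$ of
  $\Map(\cB,\cC) \to \Map(X,\ob\cC)$ at $p$ is the space of maps
  $\cB \to p^{*}\cC$ in $\AlgXV$.
\item[(E2)] For a set $X$, the \icat{} $\AlgXV$ has sifted colimits.
  The forgetful functor $U \colon \AlgXV \to \Fun(X \times X, \cV)$
  preserves them and is conservative.
\item[(E3)] This functor $U$ has a left adjoint. A map $\cG \to U\cC$
  exhibits $\cC$ as free on $\cG$ precisely when composition induces
  equivalences
  \[ \coprod_{n \geq 0}\ \coprod_{x = x_{0}, \ldots, x_{n} = y}
    \cG(x_{0},x_{1}) \otimes \cdots \otimes \cG(x_{n-1},x_{n})
    \isoto \cC(x,y). \]
\item[(E4)] The \icat{} $\CatIV$ is the full subcategory of
  \emph{complete} objects in $\AlgCatV$. Its inclusion has a left
  adjoint $L$, which inverts exactly the fully faithful and
  essentially surjective morphisms.
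\end{enumerate}

A categorical algebra in an ordinary monoidal category, with a set of
objects, is just an enriched category. Composition with the monoidal
functor $\gamma$ therefore defines the \emph{comparison functor}
\[ \Gamma \colon \Cat(\Vc) \to \AlgCatV, \qquad
  \ob \Gamma\bC = \ob \bC, \quad
  (\Gamma\bC)(x,y) = \gamma(\bC(x,y)). \]

\begin{defn}
  A $\bV$-functor is \emph{weakly fully faithful} if it is a weak
  equivalence on all morphism objects. It is a \emph{DK-equivalence}
  if it is also essentially surjective on homotopy categories, whose
  morphism sets are $\mathrm{Hom}_{\mathrm{h}\bV}(I,\bC(x,y))$.
\end{defn}

By (M1) and (E4), the morphisms of $\Cat(\Vc)$ inverted by $L\Gamma$
are exactly the DK-equivalences. We also record how to recognize
certain colimits in $\AlgCatV$:

\begin{lemma}\label{lem:colim}
  Let $X$ be a set and let $J$ be $\simp^{\op}$ or $\omega$. A cocone
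  $J^{\triangleright} \to \AlgXV$ that is a colimit diagram on each
  morphism object is a colimit diagram in $\AlgCatV$.
\end{lemma}
\begin{proof}
  It is a colimit diagram in $\AlgXV$ by (E2). Mapping it into
  $\cC \in \AlgCatV$ gives a cone of spaces over $\Map(X,\ob\cC)$,
  which by (E1) is a limit cone on every fibre. As $J$ is weakly
  contractible, it is a limit cone of spaces.
\end{proof}

\section{Recognizing Localizations}\label{sec:loc}

This section is independent of enriched category theory. Its aim is
the following criterion for a functor to be a localization.

\begin{defn}
  Let $\Phi \colon \bA \to \cD$ be a functor from a category to an
  \icat{}, and let $W_{\Phi}$ be the class of morphisms it inverts. We
  call a morphism $A \to B$ of $\bA$ \emph{$\Phi$-flat} if its pushout
  along every morphism $A \to A'$ exists and is preserved by $\Phi$.
\end{defn}

\begin{propn}\label{propn:approx}
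  Suppose that:
  \begin{enumerate}[(a)]
  \item $\bA$ has an initial object, and $\Phi$ preserves it;
  \item every morphism of $\bA$ factors as a $\Phi$-flat morphism
    followed by one in $W_{\Phi}$;
  \item for every $A \in \bA$, the functor
    $\Phi_{A} \colon \bA_{A/} \to \cD_{\Phi A/}$ is essentially
    surjective.
  \end{enumerate}
  Then $\Phi$ induces an equivalence $\bA[W_{\Phi}^{-1}] \isoto \cD$.
\end{propn}

\begin{remark}
  This is a variant of \cite[Proposition 7.6.15]{Cis}, and we claim no
  originality for it. We prove it directly, so as not to depend on the
  theory of cofibration categories. The first two steps below follow
  the idea of Waldhausen's proof in \cite[\S 1.6]{Wald}. The last is
  close to a localization criterion used by Walde \cite{Walde}; see
  also \cite[Proposition 5.0.6]{AGS}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{propn:approx}]
  For $D \in \cD$ put $\cK_{D} := \bA \times_{\cD} \cD_{/D}$, and let
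  $\cR_{D} \subseteq \cK_{D}$ be the full subcategory of pairs
  $(A, \Phi A \to D)$ in which the map is an equivalence.

  \emph{Step 1. For every diagram $A \colon P \to \bA$ on a finite
    poset, there is a map $A' \to A$ with components in $W_{\Phi}$
    such that $\colim A'$ exists and is preserved by $\Phi$.}

  We arrange, by induction on $|P|$, that $\colim_{S} A'$ exists and
  is preserved for every downward closed $S \subseteq P$. For empty
  $P$ this is (a). Otherwise, pick a maximal element $m$ and suppose
  $A'$ has been constructed on $P \setminus \{m\}$. Extend it to $P$
  by choosing a factorization as in (b),
  \[ \colim_{P_{<m}} A' \to A'_{m} \to A_{m}. \]
  If a downward closed set $S$ contains $m$, its nerve is the union of
  the nerves of $S \setminus \{m\}$ and $P_{\leq m}$, which meet in
  that of $P_{<m}$. By \cite[Proposition 4.4.2.2]{HTT}, a colimit over
  $S$ is thus the same as a pushout of
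  \[ \colim_{S \setminus \{m\}} A' \longleftarrow \colim_{P_{<m}} A'
    \longrightarrow A'_{m}, \]
  and likewise for $\Phi A'$. The right-hand map is $\Phi$-flat, which
  completes the induction.

  \emph{Step 2. Each $\cR_{D}$ is weakly contractible.}

  Consider a functor $P \to \cR_{D}$ from a finite poset, that is, a
  diagram $A \colon P \to \bA$ with a cocone of equivalences
  $\Phi A \to D$. Take $A'$ as in Step 1. The cocone
  $\Phi A' \to \Phi A \to D$ induces a map $\Phi(\colim A') \to D$. By
  (c), this factors through an equivalence $\Phi B \isoto D$, for some
  morphism $\colim A' \to B$. We obtain natural transformations
  \[ A \longleftarrow A' \longrightarrow \mathrm{const}_{B} \]
  of functors $P \to \cR_{D}$, so our functor is null-homotopic. The
  case $P = \emptyset$ shows that $\cR_{D}$ is non-empty. Any map from
  a sphere to $|\cR_{D}|$ is represented, up to homotopy, by a
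  simplicial map $\mathrm{sd}^{k}\partial\Delta^{n} \to \cR_{D}$ with
  $k \geq 1$. Its source is the nerve of a finite poset, so the claim
  follows.

  \emph{Step 3. The inclusion $\cR_{D} \to \cK_{D}$ is cofinal.}

  By \cite[Theorem 4.1.3.1]{HTT} we must show that
  $\cR_{D} \times_{\cK_{D}} (\cK_{D})_{(A,\alpha)/}$ is weakly
  contractible for each $(A, \alpha \colon \Phi A \to D)$ in
  $\cK_{D}$. This is the \icat{} $\cR_{\alpha}$ formed from the
  functor $\Phi_{A}$ and the object $\alpha \in \cD_{\Phi A/}$. Now
  $\Phi_{A}$ again satisfies (a)--(c): identities are initial in
  undercategories, pushouts there are computed on underlying objects,
  and an iterated undercategory is an undercategory. So Step 2
  applies.

  \emph{Step 4. Conclusion.}

  Let $\cE$ be any \icat{} and let $H \colon \bA \to \cE$ invert
  $W_{\Phi}$. The composite $\cR_{D} \to \bA \to \cE$ inverts all
  morphisms. By Step 2 it has a colimit, all of whose structure maps
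  are equivalences \cite[Corollary 4.4.4.10]{HTT}. By Step 3 this is
  also the colimit over $\cK_{D}$. Thus the pointwise left Kan
  extension $\Phi_{!}H$ exists. The unit $H \to \Phi^{*}\Phi_{!}H$ is
  an equivalence, because $(A,\mathrm{id})$ lies in $\cR_{\Phi A}$.
  Hence
  \[ \Phi^{*} \colon \Fun(\cD,\cE) \to \Fun^{W_{\Phi}}(\bA,\cE), \]
  with target the functors inverting $W_{\Phi}$, has a left adjoint
  with invertible unit. It is conservative, since $\Phi$ is
  essentially surjective by Step 2. So it is an equivalence.
\end{proof}

\section{Attaching Cells}\label{sec:cells}

We now show that $\Gamma$ preserves pushouts along free functors. We
treat pushouts of free $\bV$-categories in \S\ref{subsec:free}, and
reduce the general case to these in \S\ref{subsec:push}.

\subsection{Free Enriched Categories}\label{subsec:free}

\begin{defn}
  A \emph{$\bV$-graph} $G$ consists of a set $\ob G$ and
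  \emph{entries} $G(x,y) \in \bV$ for $x,y \in \ob G$. A morphism
  $G \to H$ consists of a function $f$ on objects and maps
  $G(x,y) \to H(fx,fy)$. We write
  \[ F \colon \Gr(\bV) \rightleftarrows \Cat(\bV) : U \]
  for the free--forgetful adjunction. A \emph{cofibration of graphs}
  is a morphism in $\Gr(\Vc)$ that is injective on objects and for
  which all the maps $G(x,y) \to H(fx,fy)$ are cofibrations.
\end{defn}

The $\bV$-category $FG$ has the same objects as $G$, and its morphism
objects are given by the formula in (E3). In particular, $F$ takes
$\Gr(\Vc)$ into $\Cat(\Vc)$.

Given a function $f \colon \ob G \to Y$, let $G_{Y}$ be the graph with
objects $Y$ and entries
\[ G_{Y}(y,y') := \coprod_{fx = y,\ fx' = y'} G(x,x'). \]
The pushout of graphs $K \leftarrow G \to H$ has set of objects
$Y = \ob K \amalg_{\ob G} \ob H$, and it is the entrywise pushout of
$K_{Y} \leftarrow G_{Y} \to H_{Y}$. If $G \to H$ is a cofibration then
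so is $G_{Y} \to H_{Y}$, each of its entries being a coproduct of maps
of the forms $G(x,x') \to H(x,x')$ and $\emptyset \to H(x,x')$.

\begin{lemma}\label{lem:free}\
  \begin{enumerate}[(i)]
  \item For $G \in \Gr(\Vc)$, $\cC \in \AlgCatV$ and
    $p \colon \ob G \to \ob\cC$, restriction to $G$ is an equivalence
    \[ \Map(\Gamma FG, \cC)_{p} \isoto \Map(\gamma G, Up^{*}\cC) =
      \prod_{x,y} \Map_{\cV}(\gamma G(x,y), \cC(px,py)). \]
  \item The functor $\Gamma F \colon \Gr(\Vc) \to \AlgCatV$ preserves
    the initial object and pushouts along cofibrations.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $\gamma$ is monoidal and preserves coproducts, (E3) shows that
  $\Gamma FG$ is free on $\gamma G$. With (E1) this gives (i). Applied
  to the graph with no objects, (i) gives the first part of (ii).

  Now take a pushout of $K \leftarrow G \to H$, where $G \to H$ is a
  cofibration, and let $Y$ be its set of objects. We must show that
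  $\Map(\Gamma F(-), \cC)$ takes it to a pullback. The functor
  $\Map(\ob(-), \ob\cC)$ does so, because a pushout of sets along an
  injection is a pushout of spaces. It is therefore enough to consider
  the square of fibres over a map $p \colon Y \to \ob\cC$ and its
  restrictions. By (i), and as $\gamma$ preserves coproducts, the maps
  $G \to G_{Y}$, $H \to H_{Y}$ and $K \to K_{Y}$ induce equivalences
  on these fibres. So the square of fibres is obtained by applying
  $\Map(\gamma(-), Up^{*}\cC)$ to the entrywise pushout of
  $K_{Y} \leftarrow G_{Y} \to H_{Y}$. It is a pullback by (M1).
\end{proof}

\subsection{Pushouts along Free Functors}\label{subsec:push}

We need the filtration of Schwede and Shipley \cite[proof of Lemma
6.2]{SS}. This belongs to ordinary category theory, and we recall its
construction to make clear that it is natural and requires no
symmetry.

Let $\bM$ be a cocomplete monoidal category whose tensor product
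preserves colimits in each variable, write $F$ for the free monoid
functor, and fix a morphism $u \colon G \to H$ in $\bM$. For an object
$A \in \bM$ and $n \geq 0$, put
\[ T_{n}(A) := A \otimes (H \otimes A)^{\otimes n}. \]
For $S \subseteq \{1,\ldots,n\}$, let $T_{n}^{S}(A)$ be the same
product with the copies of $H$ indexed by $S$ replaced by $G$. These
objects form a cube, and we set
$\partial T_{n}(A) := \colim_{S \neq \emptyset} T_{n}^{S}(A)$. The map
$\partial T_{n}(A) \to T_{n}(A)$ is the iterated pushout-product
$j \mathbin{\square} u \mathbin{\square} j \mathbin{\square} \cdots
\mathbin{\square} u \mathbin{\square} j$, where
$j \colon \emptyset \to A$. Note that $T_{n}$ and $\partial T_{n}$ are
functors of the \emph{object} $A$.

\begin{lemma}[Schwede--Shipley]\label{lem:SS}
  Let $A$ be a monoid under $FG$. The pushout of monoids
  $A \amalg_{FG} FH$ is the colimit in $\bM$ of a sequence
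  $A = P_{0} \to P_{1} \to \cdots$ with
  \[ P_{n} = P_{n-1} \amalg_{\partial T_{n}(A)} T_{n}(A). \]
  All of this is natural for maps of monoids under $FG$.
\end{lemma}
\begin{proof}
  The coproduct of the monoids $A$ and $FH$ is
  $T := \coprod_{n \geq 0} T_{n}$, where words are multiplied by
  concatenating them and multiplying the two adjacent copies of $A$.
  The pushout is the universal quotient monoid of $T$ on which the
  maps $G \to H \to T$ and $G \to A \to T$ agree. Its underlying
  object is thus the coequalizer of the two induced maps
  \[ \coprod_{n \geq 1} \coprod_{i=1}^{n} T_{n}^{\{i\}} \cong
    T \otimes G \otimes T \rightrightarrows T. \]
  One of these sends $T_{n}^{\{i\}}$ to $T_{n}$ using $u$. The other
  sends it to $T_{n-1}$, by mapping $G$ to $A$ and multiplying.

  Let $P_{n}$ be the coequalizer of the summands of index at most $n$.
  Then the full coequalizer is $\colim_{n} P_{n}$, and $P_{n}$ is the
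  pushout of $P_{n-1} \leftarrow \coprod_{i} T_{n}^{\{i\}} \to T_{n}$.
  For $i \neq k$, the maps to $P_{n-1}$ from $T_{n}^{\{i\}}$ and
  $T_{n}^{\{k\}}$ agree on $T_{n}^{\{i,k\}}$. Indeed, the relations of
  index $n-1$ identify both with the map through $T_{n-2}$ that sends
  both copies of $G$ to $A$. Both legs of the pushout therefore factor
  through the epimorphism
  $\coprod_{i} T_{n}^{\{i\}} \to \partial T_{n}$, which gives the
  stated formula.
\end{proof}

\begin{propn}\label{propn:key}
  Let $G \to H$ be a cofibration of graphs, let $\bC \in \Cat(\Vc)$,
  and let
  \[ \begin{tikzcd}
      FG \arrow{r} \arrow{d} & FH \arrow{d} \\
      \bC \arrow{r} & P(\bC)
    \end{tikzcd} \]
  be a pushout in $\Cat(\bV)$. Then:
  \begin{enumerate}[(i)]
  \item $P(\bC)$ lies in $\Cat(\Vc)$, and $U\bC \to UP(\bC)$ is a
    cofibration of graphs;
  \item $\Gamma$ takes the square to a pushout in $\AlgCatV$.
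  \end{enumerate}
\end{propn}
\begin{proof}
  Put $Y := \ob\bC \amalg_{\ob G} \ob H$. Let $\bC^{+}$ be obtained
  from $\bC$ by adjoining the remaining elements of $Y$ as objects,
  with endomorphism objects $I$ and all other new morphism objects
  $\emptyset$. The $\bV$-categories with set of objects $Y$ are the
  monoids in $\bM = \Fun(Y \times Y, \bV)$ for the product
  \[ (A \otimes B)(x,z) = \coprod_{y \in Y} A(x,y) \otimes B(y,z). \]
  In these terms $P(\bC)$ is the pushout of monoids
  $\bC^{+} \amalg_{FG_{Y}} FH_{Y}$, since a functor from either to
  $\bD$ amounts to a functor $\bC \to \bD$ and a map of graphs
  $H \to U\bD$ that agree on $G$. Lemma~\ref{lem:SS}, applied to
  $u \colon G_{Y} \to H_{Y}$, now gives
  $UP(\bC) = \colim_{n} P_{n}(\bC)$, where
  \begin{equation}\label{eq:filt}
    P_{0}(\bC) = U\bC^{+}, \qquad
    P_{n}(\bC) = P_{n-1}(\bC) \amalg_{\partial T_{n}(U\bC^{+})}
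    T_{n}(U\bC^{+}).
  \end{equation}
  Each entry of a pushout-product in $\bM$ is a coproduct of
  pushout-products in $\bV$. Hence
  $\partial T_{n}(U\bC^{+}) \to T_{n}(U\bC^{+})$ is entrywise a
  cofibration between cofibrant objects. This proves (i). By (M1) it
  also shows that $\gamma$ preserves the pushouts \eqref{eq:filt} and
  the colimit over $n$.

  For (ii), let $\bC_{\bullet}$ be the augmented bar resolution of
  $\bC$, with $\bC_{k} = (FU)^{k+1}\bC$ for $k \geq -1$. Its structure
  maps are the identity on objects, and the augmented simplicial graph
  $U\bC_{\bullet}$ is split by the unit of the adjunction. We form it
  using the induced adjunction
  $\Gr(\bV)_{G/} \rightleftarrows \Cat(\bV)_{FG/}$. Then
  $\bC_{\bullet}$ is a diagram under $FG$, and for $k \geq 0$ the
  functor $FG \to \bC_{k}$ is $F$ of a map of graphs
  $G \to U\bC_{k-1}$. Consider the square of augmented simplicial
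  objects
  \[ \begin{tikzcd}
      \Gamma FG \arrow{r} \arrow{d} & \Gamma FH \arrow{d} \\
      \Gamma \bC_{\bullet} \arrow{r} & \Gamma P(\bC_{\bullet}),
    \end{tikzcd} \]
  whose top row is constant. For $k \geq 0$ we have
  $P(\bC_{k}) = F(U\bC_{k-1} \amalg_{G} H)$, so the square is a
  pushout in degree $k$ by Lemma~\ref{lem:free}(ii). We want it to be
  a pushout in degree $-1$. As colimits commute with pushouts, it
  suffices to show that its four corners are colimit diagrams. By
  Lemma~\ref{lem:colim} this can be checked on morphism objects.

  Split augmented simplicial objects are preserved by all functors,
  and they are colimit diagrams in any \icat{} \cite[Lemma
  6.1.3.16]{HTT}. This deals with the two constant corners and with
  $\Gamma\bC_{\bullet}$. For the last corner, observe that $U\bC^{+}$,
  $T_{n}(U\bC^{+})$ and $\partial T_{n}(U\bC^{+})$ are functors of the
  graph $U\bC$ alone, its set of objects being fixed. Therefore
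  \[ \gamma U\bC_{\bullet}^{+}, \qquad
    \gamma T_{n}(U\bC_{\bullet}^{+}), \qquad
    \gamma \partial T_{n}(U\bC_{\bullet}^{+}) \]
  are split, and so are colimit diagrams in $\Fun(Y \times Y,\cV)$.
  Since $\gamma$ preserves the pushouts \eqref{eq:filt}, each
  $\gamma P_{n}(\bC_{\bullet})$ is a colimit diagram, by induction on
  $n$. Hence so is
  $\gamma UP(\bC_{\bullet}) \simeq \colim_{n} \gamma
  P_{n}(\bC_{\bullet})$.
\end{proof}

\begin{remark}
  The closest earlier argument is the proof of \cite[Lemma
  4.1.8.13]{HA}, where the same filtration is used to control sifted
  homotopy colimits. There it is applied to arbitrary cofibrant
  diagrams of algebras, within a transfinite induction. Here only the
  bar resolution occurs, and for this the layers of the filtration are
  split.
\end{remark}

\begin{defn}
  A \emph{cell attachment} is a functor $\bC \to P(\bC)$ as in
  Proposition~\ref{propn:key}. A functor is \emph{cellular} if it is
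  the composite $\bB_{0} \to \bB_{\infty} := \colim_{n} \bB_{n}$ of a
  sequence of cell attachments $\bB_{n} \to \bB_{n+1}$ that are
  bijective on objects for $n \geq 1$.
\end{defn}

\begin{cor}\label{cor:cellular}
  Let $\bB_{0} \to \bB_{\infty}$ be cellular. Then $\bB_{\infty}$ lies
  in $\Cat(\Vc)$, and
  \[ \gamma U\bB_{\infty} \simeq \colim_{n \geq 1} \gamma U\bB_{n},
    \qquad \Gamma\bB_{\infty} \simeq \colim_{n} \Gamma\bB_{n}. \]
  Moreover, $\bB_{0} \to \bB_{\infty}$ is $\Gamma$-flat.
\end{cor}
\begin{proof}
  We identify the sets $\ob\bB_{n}$ for $n \geq 1$. The colimit
  $\bB_{\infty}$ is then computed entrywise, and along cofibrations by
  Proposition~\ref{propn:key}(i). The first assertions follow from
  (M1) and Lemma~\ref{lem:colim}.

  Given $\bB_{0} \to \bC_{0}$ in $\Cat(\Vc)$, put
  $\bC_{n} := \bC_{0} \amalg_{\bB_{0}} \bB_{n}$ for $n \leq \infty$.
  The functors $\bB_{n} \to \bB_{n+1}$ and $\bC_{n} \to \bC_{n+1}$ are
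  pushouts of the same free functor, so $\bC_{0} \to \bC_{\infty}$ is
  cellular. By Proposition~\ref{propn:key}(ii) and the pasting law,
  $\Gamma$ takes the square formed by these two functors to a pushout.
  Hence
  $\Gamma\bC_{n} \simeq \Gamma\bC_{0} \amalg_{\Gamma\bB_{0}}
  \Gamma\bB_{n}$ for finite $n$, and passing to the colimit gives the
  same for $n = \infty$.
\end{proof}

\section{Rectifying Enriched $\infty$-Categories}\label{sec:rect}

It remains to verify conditions (b) and (c) of
Proposition~\ref{propn:approx}. Both come from one construction, a
countable variant of the small object argument.

\begin{propn}\label{propn:factor}
  Let $\bB \in \Cat(\Vc)$.
  \begin{enumerate}[(i)]
  \item Every morphism $\phi \colon \Gamma\bB \to \cC$ in $\AlgCatV$
    factors as $\Gamma\bB \to \Gamma\bB_{\infty} \to \cC$, where the
    first map comes from a cellular functor and the second is fully
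    faithful and essentially surjective.
  \item Every morphism $\bB \to \bC$ in $\Cat(\bV)$ factors
    functorially as $\bB \to \bB_{\infty} \to \bC$, where the first
    functor is cellular and the second is weakly fully faithful and
    surjective on objects. If $\bB$ is empty, the second is bijective
    on objects.
  \end{enumerate}
\end{propn}
\begin{proof}
  (i) Choose a set $Z$ and a map $Z \to \ob\cC$ that is surjective on
  components. Regard $Z$ as a graph with all entries $\emptyset$, and
  put $\bB_{0} := \bB$ and $\bB_{1} := \bB \amalg FZ$. This is a cell
  attachment. By Proposition~\ref{propn:key} and Lemma~\ref{lem:free},
  the map $Z \to \ob\cC$ determines an extension
  $\phi_{1} \colon \Gamma\bB_{1} \to \cC$ of $\phi$. Let
  $p \colon Y = \ob\bB \amalg Z \to \ob\cC$ be its map on objects.

  Suppose we have constructed $\bB_{n}$, with set of objects $Y$, and
  $\phi_{n} \in \Map(\Gamma\bB_{n},\cC)_{p}$. Applying (M2) to each
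  entry, factor $U\phi_{n}$ as
  \[ \gamma U\bB_{n} \longrightarrow \gamma H_{n} \xrightarrow{e_{n}}
    Up^{*}\cC, \]
  where $U\bB_{n} \to H_{n}$ is a cofibration of graphs on $Y$ and
  $e_{n}$ is an equivalence. Using the counit
  $FU\bB_{n} \to \bB_{n}$, form the cell attachment
  \[ \bB_{n+1} := \bB_{n} \amalg_{FU\bB_{n}} FH_{n}. \]
  Proposition~\ref{propn:key} and Lemma~\ref{lem:free}(i) give
  \[ \Map(\Gamma\bB_{n+1},\cC)_{p} \simeq \Map(\Gamma\bB_{n},\cC)_{p}
    \times_{\Map(\gamma U\bB_{n},\, Up^{*}\cC)}
    \Map(\gamma H_{n}, Up^{*}\cC), \]
  so $\phi_{n}$ and $e_{n}$ have a common extension $\phi_{n+1}$. By
  Corollary~\ref{cor:cellular}, the maps $\phi_{n}$ induce
  $\phi_{\infty} \in \Map(\Gamma\bB_{\infty},\cC)_{p}$. This extends
  $\phi$, and it is essentially surjective by the choice of $Z$.

  To see that $\phi_{\infty}$ is fully faithful, consider the sequence
  \[ U\bB_{1} \to H_{1} \to U\bB_{2} \to H_{2} \to \cdots. \]
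  Both alternating subsequences are cofinal, so
  Corollary~\ref{cor:cellular} gives
  \begin{equation}\label{eq:interleave}
    \gamma U\bB_{\infty} \simeq \colim_{n} \gamma H_{n}.
  \end{equation}
  The restriction of $U\phi_{\infty}$ to each $\gamma H_{n}$ is the
  equivalence $e_{n}$. Hence $U\phi_{\infty}$ is an equivalence.

  (ii) Carry out the same construction in $\Cat(\bV)$. Take
  $Z = \ob\bC$, and define $H_{n}(x,y)$ by a functorial factorization
  of $\bB_{n}(x,y) \to \bC(px,py)$ as a cofibration followed by a weak
  equivalence. Every step is then functorial. The maps
  $H_{n} \to H_{n+1}$ are entrywise weak equivalences by the
  2-out-of-3 property. By \eqref{eq:interleave} and (M1), so is
  $H_{1} \to U\bB_{\infty}$. Applying 2-out-of-3 once more, we see
  that $\bB_{\infty} \to \bC$ is weakly fully faithful.
\end{proof}

\begin{thm}\label{thm:main}
  Let $\bV$ be a combinatorial monoidal model category. The inclusion
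  $\Cat(\Vc) \subseteq \Cat(\bV)$ and the functor $L\Gamma$ induce
  equivalences
  \[ \Cat(\bV)[\DK^{-1}] \xleftarrow{\sim} \Cat(\Vc)[\DK^{-1}] \isoto
    \Cat_{\infty}^{\bV[W^{-1}]}. \]
\end{thm}
\begin{proof}
  Proposition~\ref{propn:factor}(ii), with $\bB$ empty, gives a
  functor $Q \colon \Cat(\bV) \to \Cat(\Vc)$ and a natural map
  $Q\bC \to \bC$ that is weakly fully faithful and bijective on
  objects. So $Q$ preserves DK-equivalences, and after localization it
  is inverse to the inclusion.

  For the second equivalence we apply Proposition~\ref{propn:approx}
  to $\Phi = L\Gamma$, for which $W_{\Phi} = \DK$. The left adjoint
  $L$ preserves colimits. Condition (a) therefore follows from
  Lemma~\ref{lem:free}(ii), and condition (b) from
  Proposition~\ref{propn:factor}(ii) and
  Corollary~\ref{cor:cellular}. For (c), a morphism
  $L\Gamma\bB \to \cC$ in $\CatIV$ is adjoint to a morphism
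  $\Gamma\bB \to \cC$. Factor this by
  Proposition~\ref{propn:factor}(i) and apply $L$. By (E4), the result
  is a factorization $L\Gamma\bB \to L\Gamma\bB_{\infty} \isoto \cC$
  of the given morphism, as required.
\end{proof}

\begin{remark}
  Under the hypotheses of \cite[Theorem 5.8]{Hau}, the comparison
  functor considered there is defined by applying $\gamma$ to
  $\bV$-categories that are cofibrant for a model structure with fixed
  objects, and then completing. These $\bV$-categories lie in
  $\Cat(\Vc)$, so that functor agrees with the equivalence of
  Theorem~\ref{thm:main}.
\end{remark}

\begin{ex}
  Taking $\bV$ to be simplicial sets, symmetric spectra with the
  stable model structure, or chain complexes over a commutative ring
  $R$ with the projective model structure, we recover the usual
  special cases. Simplicial categories, spectral categories and
  dg-categories over $R$ model \icats{} enriched in spaces, in spectra
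  and in the derived \icat{} of $R$, respectively.
\end{ex}

\end{document}
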